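\documentclass[11pt, a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{q}[thm]{Question}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\tG}{{\tt G}}
\newcommand{\tC}{{\tt C}}
\newcommand{\tD}{{\tt D}}
\newcommand{\tK}{{\tt K}}
\newcommand{\tP}{{\tt P}}
\newcommand{\tT}{{\tt T}}
\newcommand{\rH}{\mathrm H}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
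\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Sym}{Sym}

\title{Multipaths, chromatic symmetric homology, and planarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chandler, Sazdanovi\'c, Stella and Yip conjectured that a graph is non-planar if and only if its chromatic symmetric homology has $2$-torsion in bidegree $(1,0)$. Ciliberti and Moci proved that non-planar graphs do have such torsion. We settle the converse. In this bidegree one may, as in multipath cohomology, replace the poset of all spanning sub-graphs with the poset of unions of disjoint paths. We prove that the homology in bidegree $(1,0)$ of a $2$-connected planar graph is torsion-free, so that the conjecture holds for all $2$-connected graphs, and we compute this group for $3$-connected graphs other than $\tK_{3,3}$. Finally, we compare stars with the multipath cohomology of complete bipartite digraphs, and show that the conjecture fails for every star with at least seven leaves.
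\end{abstract}

\maketitle

\section{Introduction}

Many polynomial invariants of graphs are Euler characteristics of homology theories. The usual recipe, modelled on Khovanov homology, is to choose a poset of sub-graphs and a functor on it, and to assemble the values of the functor into a complex. The first such theory for the chromatic polynomial is due to Helme-Guizon and Rong~\cite{HR}. Over the integers these theories have torsion, which is invisible to the Euler characteristic, and one would like to know what it says about the graph.

Sazdanovi\'c and Yip~\cite{SY} applied the recipe to Stanley's chromatic symmetric function~\cite{St}. The outcome is a bigraded theory $\rH_{i,j}(\tG)$, called \emph{chromatic symmetric homology}. Its integral form in degree $j=0$ was studied by Chandler, Sazdanovi\'c, Stella and Yip, who proposed the following homological criterion for planarity.

\begin{conj}[\cite{CSSY}]\label{conj}
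A graph $\tG$ is non-planar if, and only if, $\rH_{1,0}(\tG;\bZ)$ has an element of order~$2$.
\end{conj}

The goal of this paper is to decide this conjecture. A related construction is \emph{multipath cohomology}, introduced by Caputi, Collari and Di Trani~\cite{CCD} on the path poset of Turner and Wagner~\cite{TW}. Their idea is to keep, in a complex of chromatic type, only the sub-graphs which are unions of disjoint paths. In bidegree $(1,0)$ this loses nothing. The path poset is the poset of finite standard parabolic subgroups of a Coxeter group, and $\rH_{1,0}(\tG;\bZ)$ is the abelianisation of a subgroup of finite index. We compute it by breaking polygons into paths. For a star, the chromatic symmetric complex is the multipath complex of another graph; this is a chessboard complex, whose torsion gives the counterexamples.

\subsection{Other approaches}
The evidence for Conjecture~\ref{conj} in~\cite{CSSY} comes from computations on small graphs. Ciliberti and Moci proved one implication, using Kuratowski's theorem and explicit classes for $\tK_5$ and $\tK_{3,3}$.

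\begin{thm}[\cite{CM}]\label{thm:CM}
If $\tG$ is non-planar, then $\rH_{1,0}(\tG;\bZ)$ has an element of order $2$.
\end{thm}

To the best of our knowledge the converse has remained open, even for $3$-connected graphs.

A similar criterion is known for configuration spaces: Ko and Park~\cite{KP} computed the first homology of graph braid groups, and found that it has torsion exactly for non-planar graphs. We use their result for two points. The Coxeter groups which appear here were studied by Rowen, Teicher and Vishne~\cite{RTV}. They described the quotient by the ``fork relations'', and Lemma~\ref{lem:gen} is an abelianised form of that description. The torsion lies in the part of the group which those relations kill.

Stars lead to chessboard complexes, whose connectivity, rational homology and $3$-torsion were studied in~\cite{BLVZ,FH,SW,Jo}. We need $2$-torsion in the $7\times 8$ chessboard complex. Boundary matrices of chessboard complexes are standard tests for Smith normal form algorithms~\cite{DSV}, and we claim no priority for this particular fact. We prove it by hand, with the geometric technique for syzygies described in~\cite{We}.

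\subsection{Statement of results}
Our main result is the following.

\begin{thm}\label{thm:main}
If $\tG$ is a $2$-connected planar graph, then $\rH_{1,0}(\tG;\bZ)$ is torsion-free.
\end{thm}

A graph is planar precisely when its blocks are. Combining this with Theorem~\ref{thm:CM}, we obtain a valid form of the criterion.

\begin{cor}
Conjecture~\ref{conj} holds for all $2$-connected graphs. An arbitrary graph is planar if, and only if, $\rH_{1,0}({\tt B};\bZ)$ is torsion-free for each of its $2$-connected blocks ${\tt B}$.
\end{cor}

Along the way we compute the whole group for $3$-connected graphs; see Table~\ref{tab} for some examples.

\begin{thm}\label{thm:three}
Let $\tG\not\cong\tK_{3,3}$ be a $3$-connected graph with $n$ vertices and first Betti number $\beta$. Then
\[
\rH_{1,0}(\tG;\bZ)\cong \bZ^{\beta(n-1)}\oplus
\begin{cases}
\bZ^{n(n-3)/2} & \text{if $\tG$ is planar,}\\
\bZ_2^{n(n-3)/2} & \text{otherwise.}
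\end{cases}
\]
\end{thm}

The connectivity hypothesis in Theorem~\ref{thm:main} cannot be lowered.

\begin{thm}\label{thm:star}
The group $\rH_{1,0}(\tK_{1,m};\bZ)$ has an element of order $2$ if, and only if, $m\geq 7$. In particular, Conjecture~\ref{conj} is false, already for trees.
\end{thm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c}
Graph $\tG$ & Planar & $\rH_{1,0}(\tG;\bZ)$\\ \hline\hline
$\tK_4$ & yes & $\bZ^{11}$\\
cube & yes & $\bZ^{55}$\\
$\tK_5$ & no & $\bZ^{24}\oplus\bZ_2^{5}$\\
Petersen graph & no & $\bZ^{54}\oplus\bZ_2^{35}$\\
$\tK_{1,7}$ & yes & contains $\bZ_2^{8}$
\end{tabular}
\medskip
\caption{Examples given by Theorem~\ref{thm:three} and Section~\ref{sec:stars}.}\label{tab}
\end{table}

\subsection*{Conventions}
Graphs are written in typewriter font, and are finite and simple. Throughout, $\tG=(V,E)$ is connected and has $n\geq 2$ vertices. We write $\tG\setminus e$ for the deletion of an edge, and $\tG-A$ for the deletion of a set $A$ of vertices. The set of ends of $e$ is $V(e)$, and two sub-graphs are \emph{disjoint} if they have no common vertex. We put $[n]=\{1,\dots,n\}$ and $\bZ_2=\bZ/2\bZ$. Homology has integer coefficients unless others are shown.

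\section{Basic notions}

In this section we recall the chromatic symmetric complex and restrict it to the path poset. We then collect what we need about configurations of two points.

\subsection{Chromatic symmetric homology}
We call the elements of $[n]$ \emph{tokens}. A \emph{labelling} of $\tG$ is a bijection $\sigma\colon V\to[n]$, and permutations of $V$ act on labellings from the right. Let $\tau_e$ be the transposition of the ends of an edge $e$. For $F\subseteq E$, let $\fS_F$ be the group generated by the $\tau_e$ with $e\in F$.

In the free Abelian group on the labellings, let $\cM(F)$ be the subgroup with basis the sums of the $\fS_F$-orbits. If $F'\subseteq F$, then $\cM(F)\subseteq\cM(F')$. Fix a total order on $E$. For a downward closed family $P$ of subsets of $E$, we set
\[
C_i(P)=\bigoplus_{F\in P,\ |F|=i}\cM(F).
\]
The differential is the sum of the inclusions $\cM(F)\to\cM(F\setminus e)$, with signs $(-1)^{\#\{f\in F\,\mid\, f<e\}}$.

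\begin{defn}[\cite{SY,CSSY}]
The \emph{chromatic symmetric homology} $\rH_{i,0}(\tG;\bZ)$ is the $i$-th homology of $C_*(P)$, where $P$ consists of all subsets of $E$. We abbreviate $H(\tG)=\rH_{1,0}(\tG;\bZ)$.
\end{defn}

\subsection{Path posets}
We use the unoriented version of the poset of~\cite{TW,CCD}.

\begin{defn}
A \emph{multipath} is a set $F\subseteq E$ such that each component of $(V,F)$ is a vertex or a path. The multipaths, ordered by inclusion, form the \emph{path poset} $P(\tG)$.
\end{defn}

For $F\subseteq E$, let $W_F$ be the Coxeter group with generators $s_e$, for $e\in F$, and relations
\[
s_e^2=1,\qquad (s_es_f)^2=1\ \text{ if $e,f$ are disjoint},\qquad (s_es_f)^3=1\ \text{ if $e,f$ share one vertex}.
\]
Let $K_F$ be the kernel of the map $W_F\to\fS_F$ given by $s_e\mapsto\tau_e$. If $F$ is a multipath, then $W_F$ is a product of Coxeter groups of type $A$, and $K_F=1$. Otherwise $F$ contains a cycle or three edges at one vertex, and $W_F$ is infinite.

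\begin{notation}
For a path $\tP$, let $t_\tP$ be the unique element of $W_{E(\tP)}$ which maps to the transposition of the ends of $\tP$. The same symbol denotes its image in $W_E$.
\end{notation}

Let $X(F)$ be the following $2$-complex. Its vertices are the labellings. For $e\in F$, the labellings $\sigma$ and $\sigma\tau_e$ are joined by an edge, called an \emph{$e$-move}. For distinct $e,f\in F$, each $\fS_{\{e,f\}}$-orbit spans a square or a hexagon of alternating $e$- and $f$-moves, and we fill it with a $2$-cell. The component $X(F,\sigma)$ of $\sigma$ has fundamental group $K_F$. We write $X(\tG)=X(E)$.

\begin{prop}\label{prop:model}
There are isomorphisms $H(\tG)\cong \rH_1(C_*(P(\tG)))\cong\rH_1(X(\tG))\cong K_E^{\rm ab}$.
\end{prop}

\begin{proof}
Any set of at most two edges is a multipath, which gives the first isomorphism. The bases of $C_0$, $C_1$ and $C_2$ correspond to the cells of $X(\tG)$. Divide the labellings into even and odd ones, change the sign of the odd ones, and orient each move towards its even end. Then the differential $C_1\to C_0$ becomes the cellular one. The boundary of a suitably oriented $2$-cell runs through its $e$-moves positively and through its $f$-moves negatively, so the same holds for $C_2\to C_1$. The last isomorphism is the Hurewicz theorem.
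\end{proof}

For $k\in K_F$, we denote by $[k]_\sigma$ the class of the loop which starts at $\sigma$ and follows a word for $k$. We regard it in $\rH_1(X(F,\sigma))$, or in $H(\tG)$. Note that
\begin{equation}\label{eq:conj}
[s_fks_f]_\sigma=[k]_{\sigma\tau_f}.
\end{equation}
Thus, if $k$ is in the normal closure in $W_F$ of elements $k_i\in K_F$, then $[k]_\sigma$ is an integral combination of classes $[k_i]_{\sigma'}$ with $\sigma'\in\sigma\fS_F$. If $f$ is disjoint from all edges in $F$, then $[k]_\sigma=[k]_{\sigma\tau_f}$ in $H(\tG)$.

\subsection{Configurations of two points}
Let $U(\tG)$ be the cubical complex whose cells are the unordered pairs of disjoint closed cells of $\tG$. It is a deformation retract of the space of unordered pairs of distinct points of $\tG$~\cite{Ab}.

\begin{thm}[{\cite[Section 3]{KP}}]\label{thm:KP}
If $\tG$ is planar, then $\rH_1(U(\tG))$ is torsion-free. If $\tG$ is $3$-connected, then $\rH_1(U(\tG))$ is isomorphic to $\rH_1(\tG)\oplus\bZ$ in the planar case, and to $\rH_1(\tG)\oplus\bZ_2$ otherwise.
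\end{thm}

A \emph{claw} $\kappa=(v;a,b,c)$ is a vertex $v$ together with an ordered triple of distinct neighbours. Let $Y_\kappa\in\rH_1(U(\tG))$ be the class of the loop
\[
\{a,v\}\to\{a,b\}\to\{v,b\}\to\{c,b\}\to\{c,v\}\to\{c,a\}\to\{v,a\},
\]
and let $N(\tG)$ be the subgroup generated by all the $Y_\kappa$. Relations of the following kind are familiar from graph braid groups, cf.~\cite{KP}.

\begin{lem}\label{lem:N}
We have $\rH_1(U(\tG))/N(\tG)\cong\rH_1(\tG)$. The relations
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $Y_{(v;a,b,c)}$ is alternating in $a,b,c$;
\item $Y_{(v;b,c,d)}=Y_{(v;a,c,d)}-Y_{(v;a,b,d)}+Y_{(v;a,b,c)}$
\end{enumerate}
hold. All linear relations among the $Y_\kappa$ follow from these and from relations of the form
\begin{enumerate}[label={\rm(R\arabic*)},start=3]
\item $Y_{(v;a,b,c)}=Y_{(v';a',b',c')}$, where an oriented cycle $\tC$ contains $a\to v\to b$ and $a'\to v'\to b'$, and $c,c'$ lie in the same component of $\tG-V(\tC)$.
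\end{enumerate}
\end{lem}

\begin{proof}
Let $B_1\to B_0$ be the chain complex of $\tG$. The chain complex of $U(\tG)$ is the sub-complex of the Koszul complex
\[
\textstyle\bigwedge^2B_1\to B_0\otimes B_1\to\Sym^2B_0
\]
spanned by the disjoint pairs. Since $B_1\to B_0$ is the sum of its homology and an isomorphism, the Koszul complex has homology $\bigwedge^2\rH_1(\tG)$ in degree $2$, and $\rH_1(\tG)$ in degree $1$.

Let $L_v$ be free on the edges at $v$, oriented away from $v$, and write $e_a$ for the edge towards $a$. The quotient complex is the sum over $v$ of truncated Koszul complexes $\bigwedge^2L_v\to L_v\to\bZ$. Their only homology is $\bigwedge^3L_v/\partial\bigwedge^4L_v$, in degree $2$. This is the group generated by the claws at $v$, modulo (R1) and (R2). The claw $(v;a,b,c)$ is represented by $(e_b-e_a)\wedge(e_c-e_a)$, whose boundary is the loop defining $Y_{(v;a,b,c)}$. The long exact sequence gives the first assertion. It also shows that the remaining relations are generated by the elements $\sum_vz_v\wedge z'_v$, where $z,z'\in\rH_1(\tG)$ and $z_v\in L_v$ is the part of $z$ at $v$.

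We may take for $z,z'$ two fundamental cycles of a spanning tree. They meet in the empty set, in a vertex, or in a path. The first case gives no relation. In the others, as $\tG$ is simple, we may assume that $z'$ has a vertex off $z$. Then $z'$ leaves $z$ along an edge $vc$, and returns along an edge $c'v'$, possibly with $v'=v$. The relation is (R3) for $\tC=z$.
\end{proof}

\section{Polygons and claws}

In this section we give generators for $H(\tG)$, and a condition under which all relations among them are visible in $U(\tG)$. This is enough to treat $3$-connected graphs.

\subsection{Generators}
Let $\tC$ be an oriented cycle of $\tG$. The group $W_{E(\tC)}$ is an affine symmetric group, and $K_{E(\tC)}$ is its lattice of translations; see \cite[Section 8.3]{BB}. In other words, the winding numbers of the tokens identify $\rH_1(X(E(\tC),\sigma))$ with the lattice of integer vectors of sum zero, indexed by the tokens on $\tC$.

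For two such tokens $p,q$, let $o_\sigma(p,q)\in H(\tG)$ be the class in which $p$ has winding number $1$, $q$ has winding number $-1$, and the others have winding number $0$. Thus
\begin{equation}\label{eq:add}
o_\sigma(p,q)+o_\sigma(q,p')=o_\sigma(p,p').
\end{equation}
The \emph{distribution} of $\sigma$ records which tokens lie on $\tC$, and which lie in each component of $\tG-V(\tC)$. By \eqref{eq:conj}, the class $o_\sigma(p,q)$ depends on $\sigma$ only through its distribution.

For a claw $\kappa=(v;a,b,c)$, we put
\[
k_\kappa=(t_{avb}\,s_{vc})^2,\qquad y_{\kappa,\sigma}=[k_\kappa]_\sigma ,
\]
where $t_{avb}=s_{va}s_{vb}s_{va}$. Let $\cY\subseteq H(\tG)$ be the subgroup generated by all the $y_{\kappa,\sigma}$.

\begin{lem}\label{lem:lolli}
Let $\kappa=(v;a,b,c)$, and let $\tC$ be an oriented cycle which contains $a\to v\to b$ and avoids $c$. If $p=\sigma(a)$ and $q=\sigma(b)$, then
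\[
y_{\kappa,\sigma}=o_\sigma(p,q)-o_{\sigma\tau_{vc}}(p,q).
\]
\end{lem}

\begin{proof}
Break $\tC$ into the paths $avb$ and $\tC-\{v\}$, and let $t,t'$ be the corresponding elements. Along the loop $k=tt'$, the tokens $p$ and $q$ go once around $\tC$ in opposite directions, and the others do not wind. As $s=s_{vc}$ commutes with $t'$, we have $tsts=k\cdot sk^{-1}s$. Now apply \eqref{eq:conj}.
\end{proof}

Following a token along the moves defines a map $X(\tG)\to\tG$, because on the boundary of a $2$-cell the token stays in a multipath. Together, these maps give $\lambda\colon H(\tG)\to\rH_1(\tG)\otimes\bZ^n$. Let $\bZ^n_0\subset\bZ^n$ be the lattice of vectors of sum zero.

\begin{lem}\label{lem:gen}
The map $\lambda$ has kernel $\cY$ and image $\rH_1(\tG)\otimes\bZ_0^n$.
\end{lem}

\begin{proof}
First, let $\tT$ be a tree with $n$ vertices, and let $\overline W$ be the quotient of $W_{E(\tT)}$ by all the $k_\kappa$. We show by induction that $|\overline W|\leq n!$. Fix a leaf $w$. The edges of $\tT-\{w\}$ generate a subgroup $W'$ of order at most $(n-1)!$. For a vertex $x$, let $g_x=s_1\cdots s_l$ be the product of the generators along the path from $w$ to $x$. If $f=xx'$, then $g_xs_f=g_{x'}$. For any other edge $f$, the element $g_xs_fg_x^{-1}$ lies in $W'$. Indeed, it is $s_f$ if $f$ is disjoint from the path, and $s_{i+1}$ if $f$ is its $i$-th edge. If $f$ branches off between the $i$-th and $(i+1)$-st edges, it is $s_{i+1}s_fs_{i+1}$, since this element commutes with $s_i$ in $\overline W$. Hence $\overline W=\bigcup_xW'g_x$, which proves the bound. It follows that the $k_\kappa$ normally generate $K_{E(\tT)}$.

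Now let $\tT$ be a spanning tree of $\tG$. For $e\notin E(\tT)$, let $\tP_e$ be the path in $\tT$ between its ends, and let $\tC_e=\tP_e\cup e$. The group $K_E$ is normally generated by $K_{E(\tT)}$ and the elements $s_et_{\tP_e}$. So $H(\tG)/\cY$ is generated by the classes $o_\sigma(p,q)$ of the cycles $\tC_e$.

Each component of $\tG-V(\tC_e)$ is adjacent to $\tC_e$. By Lemma~\ref{lem:lolli}, the class $o_\sigma(p,q)$ is unchanged modulo $\cY$ when a third token on $\tC_e$ is exchanged with a token off $\tC_e$. Hence, modulo $\cY$, it depends only on $p$ and $q$. By \eqref{eq:add} we obtain a surjection $\bigoplus_{e\notin E(\tT)}\bZ^n_0\to H(\tG)/\cY$. Since a claw is a tree, $\lambda(\cY)=0$. The composite of the surjection with $\lambda$ is an isomorphism onto $\rH_1(\tG)\otimes\bZ_0^n$, and the statement follows.
\end{proof}

\subsection{Tame claws}
We now follow two tokens $p,q$. Their unordered pair of positions defines a map $\phi_{pq}\colon X(\tG)\to U(\tG)$, which collapses the moves involving both or neither of them. This map is defined on the $2$-cells too: the boundary of a hexagon is sent into a path of length at most two, and that of a square is sent onto the boundary of a square or into an edge.

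Let $\sM$ be the free Abelian group on the monomials $x_px_q$, for $p<q$. We define
\[
\Phi\colon H(\tG)\to\sM\otimes\rH_1(U(\tG)),\qquad \Phi(\xi)=\sum_{p<q}x_px_q\otimes(\phi_{pq})_*\xi .
\]
Let $\sS\subseteq\sM$ be spanned by the polynomials $(x_p-x_q)(x_r-x_u)$, with $p,q,r,u$ distinct. For $n\geq4$ this is the Specht module of shape $(n-2,2)$. By the standard basis theorem \cite[Section 8]{Ja}, it is a direct summand of the group $\sM$, of rank $n(n-3)/2$. For $\kappa=(v;a,b,c)$, put
\[
\pi_{\kappa,\sigma}=(x_{\sigma(a)}-x_{\sigma(b)})(x_{\sigma(v)}-x_{\sigma(c)}).
\]

\begin{lem}\label{lem:claw}
We have $\Phi(y_{\kappa,\sigma})=\pi_{\kappa,\sigma}\otimes Y_\kappa$. Moreover, $\Phi$ is injective for $\tG=\tK_{1,3}$.
\end{lem}

\begin{proof}
Along the loop $k_\kappa$, the tokens at $a,b,v,c$ are successively
\[
pqru,\quad rqpu,\quad rpqu,\quad qpru,\quad qpur,\quad upqr,\quad uqpr,\quad pqur,\quad pqru .
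\]
The pairs $\{p,r\}$ and $\{q,u\}$ trace out $Y_\kappa$, while $\{p,u\}$ and $\{q,r\}$ trace out $-Y_\kappa$. Every other pair stays in a tree of $U(\tG)$. This proves the formula.

For $\tK_{1,3}$, the Coxeter group is the affine group $\bZ^2\rtimes\fS_3$, and it surjects onto $\fS_4$. The image of $\bZ^2$ is Abelian, normal, and of index at most $6$. Hence it is the Klein group, and the kernel has index $4$ in $\bZ^2$. So $H(\tK_{1,3})\cong\bZ^2$. As $U(\tK_{1,3})$ is a hexagon, the formula shows that $\Phi$ has rank $2$.
\end{proof}

\begin{defn}
A claw $\kappa$ is \emph{tame} if there is a homomorphism $y_\kappa\colon\sS\to H(\tG)$ such that $y_\kappa(\pi_{\kappa,\sigma})=y_{\kappa,\sigma}$ for all labellings $\sigma$.
\end{defn}

Such a homomorphism is unique, since the $\pi_{\kappa,\sigma}$ span $\sS$.

\begin{lem}\label{lem:rel}
Every reordering of a tame claw is tame. If the three claws on the right of {\rm(R2)} are tame, then so is the one on the left. The homomorphisms $y_\kappa$ satisfy each of {\rm(R1)}, {\rm(R2)} and {\rm(R3)}, whenever the claws involved are tame.
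\end{lem}

\begin{proof}
Let $\kappa'$ be a reordering of $\kappa$, of sign $\varepsilon$. Given $\sigma$, permute the four tokens on the claw to get $\sigma'$ with $\pi_{\kappa,\sigma'}=\pi_{\kappa',\sigma}$. Lemma~\ref{lem:claw}, applied to this copy of $\tK_{1,3}$, gives $y_{\kappa',\sigma}=\varepsilon y_{\kappa,\sigma'}$. Hence $\kappa'$ is tame, and $y_{\kappa'}=\varepsilon y_\kappa$.

Next, let $\kappa=(v;b,c,d)$, let $\kappa_1,\kappa_2,\kappa_3$ be the claws on the right of (R2), and let $F$ be the set of the four edges involved. Modulo $k_{\kappa_2}$ and $k_{\kappa_3}$, the element $t_{avb}$ commutes with $s_{vc}$ and $s_{vd}$. It conjugates $s_{va}$ to $s_{vb}$, and therefore $k_{\kappa_1}$ to $k_\kappa$. So, in $\rH_1(X(F,\sigma))$, we can write
\[
y_{\kappa,\sigma}=\sum_{i=1}^3\ \sum_{\sigma'\in\sigma\fS_F}c_{i,\sigma'}\,y_{\kappa_i,\sigma'}
\]
with integer coefficients. Apply the map $\Phi$ of the graph $\tK_{1,4}$. There the three classes $Y_{\kappa_i}$ are independent, by Lemma~\ref{lem:N}. We get $\sum_{\sigma'}c_{i,\sigma'}\pi_{\kappa_i,\sigma'}=(-1)^{i-1}\pi_{\kappa,\sigma}$ for each $i$. Hence $y_{\kappa,\sigma}=(y_{\kappa_1}-y_{\kappa_2}+y_{\kappa_3})(\pi_{\kappa,\sigma})$ in $H(\tG)$, as required.

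Finally, consider (R3) and four tokens $p,q,r,u$. There are two labellings with the same distribution which place these tokens at $a,b,v,c$ and at $a',b',v',c'$, respectively. The two claw classes agree by Lemma~\ref{lem:lolli}.
\end{proof}

Tame claws will come from cycles with sufficiently many edges to the rest of the graph.

\begin{defn}\label{def:well}
An induced cycle $\tC$ is \emph{well attached} in either of the following cases.
\begin{enumerate}
\item It is a triangle, and $\tG-V(\tC)$ has at most one component.
\item It has length at least $4$, and the following holds for all components $\tD,\tD'$ of $\tG-V(\tC)$, where $\tD$ has at least two vertices if $\tD=\tD'$. There are disjoint edges $v_1c_1$ and $v_2c_2$, with $c_1\in\tD$ and $c_2\in\tD'$, such that $v_1,v_2$ are non-adjacent vertices of $\tC$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:tame}
If a well attached cycle $\tC$ contains $a\to v\to b$, then every claw $\kappa=(v;a,b,c)$ is tame.
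\end{lem}

\begin{proof}
Since $\tC$ is induced, $c$ lies in a component $\tD$ of $\tG-V(\tC)$. Let $p,q,r,u$ be the tokens which $\sigma$ places at $a,b,v,c$. By Lemma~\ref{lem:lolli}, the class $y_{\kappa,\sigma}$ depends only on these tokens and on the distribution of the remaining ones. We claim that it does not depend on the latter. For a triangle there is only one possible distribution.

Otherwise, let $r'$ be a remaining token on $\tC$, and let $u'$ be a remaining token in a component $\tD'$. It is enough to show that $r'$ and $u'$ can be exchanged. Choose edges $v_1c_1,v_2c_2$ as in Definition~\ref{def:well}, and put $\kappa_1=(v_1;a_1,b_1,c_1)$, where $\tC$ contains $a_1\to v_1\to b_1$. Choose $\sigma_1$, with the same distribution as $\sigma$, placing $p,q,r,u,r',u'$ at $a_1,b_1,v_1,c_1,v_2,c_2$. The edge $v_2c_2$ is disjoint from $\kappa_1$. By Lemma~\ref{lem:lolli} and \eqref{eq:conj},
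\[
y_{\kappa,\sigma}=y_{\kappa_1,\sigma_1}=y_{\kappa_1,\sigma_1\tau_{v_2c_2}}=y_{\kappa,(r'\,u')\circ\sigma},
\]
which proves the claim.

We may thus write $y_{\kappa,\sigma}=[pq|ru]$. By Lemma~\ref{lem:claw}, the symbols on four given tokens satisfy all linear relations of the corresponding polynomials. In particular, $[pq|ru]=-[qp|ru]=[ru|pq]$. For five distinct tokens we also have
\[
[pq|ru]+[qp'|ru]=[pp'|ru].
\]
If $\tC$ is not a triangle, this follows from Lemma~\ref{lem:lolli} and \eqref{eq:add}, with $p,q,p',r$ on $\tC$. If $\tC$ is a triangle, Lemma~\ref{lem:lolli} writes $[pq|ru]$ as $g(r)-g(u)$, for a function $g$ depending on $p,q$. This gives additivity in the second pair, and hence in the first.

It remains to see that these relations present $\sS$. For this, it suffices to generate the group which they present by $n(n-3)/2$ elements. This is clear for $n=4$. For $n\geq5$, work modulo the symbols without the token $n$. By additivity, $[np|ru]$ is then independent of $p$, and additive in $(r,u)$. So $n-2$ further generators suffice, and we conclude by induction.
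\end{proof}

\begin{prop}\label{prop:base}
Let $\tG$ be $2$-connected, and assume that its well attached cycles span $\rH_1(\tG;\bZ_2)$. Then $\cY\cong\sS\otimes N(\tG)$, and $\Phi$ is injective on $\cY$.
\end{prop}

\begin{proof}
Fix a vertex $v$. For neighbours $a,b$ of $v$, write $a\sim b$ if $a=b$ or if all claws $(v;a,b,c)$ are tame. By Lemma~\ref{lem:rel}, this is an equivalence relation. By Lemma~\ref{lem:tame}, a well attached cycle has an even number of edges from $v$ to each equivalence class. So the same holds for every cycle. Any two edges at $v$ lie on a common cycle, hence there is only one class. Thus all claws are tame.

By Lemmas~\ref{lem:N} and~\ref{lem:rel}, the rule $\pi\otimes Y_\kappa\mapsto y_\kappa(\pi)$ defines a surjection $\sS\otimes N(\tG)\to\cY$. By Lemma~\ref{lem:claw}, its composite with $\Phi$ is the tensor product of the two inclusions. This is injective, because $\sS$ is a direct summand of the free group $\sM$.
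\end{proof}

\subsection{Computations}
For the cycles that we use, there are only a few obstructions to being well attached.

\begin{defn}
An edge $e$ is \emph{separating} if $\tG-V(e)$ is disconnected. A \emph{square cut} is a partition $V=V_1\sqcup V_2$, with $|V_1|,|V_2|\geq3$, such that the edges between $V_1$ and $V_2$ form a $4$-cycle.
\end{defn}

\begin{lem}\label{lem:attached}
A cycle $\tC$ of $\tG$ is well attached in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\tG\not\cong\tK_{3,3}$ is $3$-connected, $\tC$ is induced, and $\tG-V(\tC)$ is connected;
\item $\tG$ is a $2$-connected plane graph with no separating edge and no square cut, and $\tC$ bounds a face.
\end{enumerate}
\end{lem}

The proof is purely graph-theoretic, and is given in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Tutte~\cite{Tu} proved that the induced cycles with connected complement span $\rH_1(\tG;\bZ_2)$ when $\tG$ is $3$-connected. So Proposition~\ref{prop:base} applies, by Lemma~\ref{lem:attached}(a). With Lemma~\ref{lem:gen}, it gives $H(\tG)\cong\bZ^{\beta(n-1)}\oplus(\sS\otimes N(\tG))$. By Lemma~\ref{lem:N} and Theorem~\ref{thm:KP}, the group $N(\tG)$ is $\bZ$ if $\tG$ is planar, and $\bZ_2$ otherwise.
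\end{proof}

\section{Exact sequences and planar graphs}

The aim of this section is to prove Theorem~\ref{thm:main}. We associate to separating edges and square cuts homomorphisms from $H(\tG)$ to torsion-free groups. Then we remove these obstructions one edge at a time.

\subsection{Deleting an edge}
For an edge $e=vw$, put $Z_e(\tG)=\rH_1(X(\tG),X(\tG\setminus e))$. We have an exact sequence
\begin{equation}\label{eq:les}
\rH_1(X(\tG\setminus e))\longrightarrow H(\tG)\xrightarrow{\ \Psi_e\ }Z_e(\tG).
\end{equation}
Let $\tD_1,\dots,\tD_l$ be the components of $\tG-V(e)$. The group $Z_e(\tG)$ is generated by the oriented $e$-moves, and the squares identify those which differ by permutations within the $\tD_i$. So the generators are symbols
\[
\langle p,q;\gamma\rangle=-\langle q,p;\gamma\rangle,
\]
where $p$ starts at $v$, $q$ starts at $w$, and $\gamma$ records the component containing each of the other tokens. Every $\tD_i$ is adjacent to $e$. Hence the hexagons give, for each $i$, the relations
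\begin{equation}\label{eq:hex}
\langle p,q;\gamma_r\rangle+\langle q,r;\gamma_p\rangle+\langle r,p;\gamma_q\rangle=0.
\end{equation}
Here $\gamma_p,\gamma_q,\gamma_r$ agree outside $\{p,q,r\}$, and each places the token in its subscript in $\tD_i$.

\begin{rem}\label{rem:psi}
This presentation depends only on the vertex sets of the $\tD_i$. If a connected spanning sub-graph $\tG'$ contains $e$ and gives the same sets, then $Z_e(\tG')\to Z_e(\tG)$ is an isomorphism.

The class $\Psi_e(\xi)$ determines the net number of times that each token crosses $e$. Therefore, if $\Psi_e(\xi)=0$ for all $e$, then $\lambda(\xi)=0$.
\end{rem}

\begin{lem}\label{lem:Z}
The group $Z_e(\tG)$ is torsion-free.
\end{lem}

\begin{proof}
Consider a matrix of indeterminates $(z_{ip})$, with rows indexed by $v<w<1<\dots<l$ and columns indexed by the tokens. Send
\[
\langle p,q;\gamma\rangle\longmapsto (z_{vp}z_{wq}-z_{vq}z_{wp})\prod_{r\neq p,q}z_{\gamma(r)r}.
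\]
For $p<q$ these polynomials are linearly independent. They all have the same multidegree with respect to rows and columns.

Let $J\subseteq\bZ[z]$ be the ideal generated by the $3\times3$ minors which use the rows $v$ and $w$. By Laplace expansion, the part of $J$ in this multidegree is spanned by the images of the relations \eqref{eq:hex}. Thus $Z_e(\tG)$ embeds in $\bZ[z]/J$.

The ideal $J$ is also generated by all minors of size at least $3$ which use the first two rows. These form an ideal of the usual poset of minors. The ring $\bZ[z]$ is an algebra with straightening law on this poset, and its quotient by a poset ideal is free over $\bZ$, on the standard monomials in the remaining minors \cite[(4.11) and (5.1)]{BV}.
\end{proof}

We also need to know what happens to $U(\tG)$ when an edge is deleted.

\begin{lem}\label{lem:U}
Assume that each cycle of $\tG-V(e)$ is disjoint from some cycle through $e$. Then the map $\rH_1(U(\tG\setminus e))\to\rH_1(U(\tG))$ is injective.
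\end{lem}

\begin{proof}
The additional cells are the products of $e$ with the cells of $\tG-V(e)$. So the second homology of the pair is generated by the classes $e\times z$, with $z$ a cycle of $\tG-V(e)$. If $z'$ is a cycle through $e$ disjoint from $z$, then the torus $z'\times z$ lifts this class to $\rH_2(U(\tG))$. Hence the connecting map vanishes.
\end{proof}

\subsection{Square cuts}
Let $(V_1,V_2)$ be a square cut, and let $e,f$ be opposite edges of its $4$-cycle. Let $A$ be the free Abelian group with basis $[I]$, for the sets $I$ of $|V_1|$ tokens. Define an $A$-valued $1$-cochain on $X(\tG)$ by
\[
\theta(\sigma\to\sigma\tau_g)=
\begin{cases}
[\sigma\tau_g(V_1)]-[\sigma(V_1)] & \text{if } g\in\{e,f\},\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lem}
The cochain $\theta$ is a cocycle.
\end{lem}

\begin{proof}
Let $e',f'$ be the other two edges of the cut, and consider a $2$-cell. If it uses neither $e$ nor $f$, there is nothing to prove. If it uses neither $e'$ nor $f'$, the sum of $\theta$ along its boundary telescopes.

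Otherwise it is a hexagon, on two adjacent edges $g\in\{e,f\}$ and $g'\in\{e',f'\}$. On this hexagon, $\sigma(V_1)$ is determined by the token at the common vertex of $g$ and $g'$. Each of the three tokens occupies that vertex at the start of one $g$-move, and at the end of one. So the sum is zero.
\end{proof}

We denote by $\Theta\colon H(\tG)\to A$ the induced homomorphism. There is one for each square cut and each pair of opposite edges.

\begin{lem}\label{lem:cut}
Let $(V_1,V_2)$ be a square cut of a $2$-connected graph $\tG$. If $v\in V_1$ and $w\in V_2$, then $\tG-\{v,w\}$ is connected.
\end{lem}

\begin{proof}
In $\tG-\{v\}$, each vertex of $V_1\setminus\{v\}$ has a path to $V_2$. Before leaving $V_1$, this path reaches the $4$-cycle. The same holds on the other side, and what remains of the $4$-cycle is connected.
\end{proof}

\subsection{Planar graphs}
We can now show that the homomorphisms defined so far detect every class.

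\begin{thm}\label{thm:detect}
Let $\tG$ be $2$-connected and planar. If $\xi\in H(\tG)$ is killed by $\Phi$, by all the maps $\Psi_g$, and by all the maps $\Theta$, then $\xi=0$.
\end{thm}

\begin{proof}
We argue by induction on the number of edges. Suppose first that $\tG$ has no separating edge and no square cut. The boundaries of the faces are cycles which span $\rH_1(\tG;\bZ_2)$, and they are well attached by Lemma~\ref{lem:attached}(b). By Remark~\ref{rem:psi} and Lemma~\ref{lem:gen}, we have $\xi\in\cY$. So $\xi=0$ by Proposition~\ref{prop:base}.

In each of the remaining cases, we choose an edge $e$ such that $\tG'=\tG\setminus e$ is $2$-connected. By \eqref{eq:les}, the class $\xi$ is the image of some $\xi'\in H(\tG')$. It suffices to show that $\xi'$ is killed by the three kinds of maps of $\tG'$.

\smallskip
\noindent\textbf{(A)} \emph{There is a separating edge $e=vw$.} Each component of $\tG-V(e)$ is adjacent to both $v$ and $w$. So there is a path from $v$ to $w$ through each of them, and there are at least two. It follows that $\tG'$ is $2$-connected, and that Lemma~\ref{lem:U} applies. Hence $\Phi(\xi')=0$.

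An edge $g$ disjoint from $e$ lies in one component, and so it misses one of these paths. Therefore, for every $g\neq e$, the components of $\tG'-V(g)$ and of $\tG-V(g)$ have the same vertex sets. By Remark~\ref{rem:psi}, $\Psi_g(\xi')=0$.

By Lemma~\ref{lem:cut}, the vertices $v$ and $w$ lie on the same side of any square cut of $\tG'$. So it is also a square cut of $\tG$, and $\Theta(\xi')=0$.

\smallskip
\noindent\textbf{(B)} \emph{There is no separating edge, but there is a square cut $(V_1,V_2)$.} Let $a_1,a_2\in V_1$ and $b_1,b_2\in V_2$ be the vertices of its $4$-cycle. Put $e=a_1b_1$ and $f=a_2b_2$. Neither $a_1a_2$ nor $b_1b_2$ is an edge, since it would be separating.

Each component of the graph induced on $V_1\setminus\{a_1,a_2\}$ is adjacent to both $a_1$ and $a_2$, and similarly for $V_2$. So $\tG'$ contains two paths from $a_1$ to $b_1$: a path $\tP_1$ which runs inside $V_1$ up to $a_2$ and then crosses to $b_1$, and a path $\tP_2$ which crosses to $b_2$ and then runs inside $V_2$. The interior of $\tP_i$ lies in $V_i$. Hence $\tG'$ is $2$-connected.

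The only edge of $\tG-V(e)$ between $V_1$ and $V_2$ is $f$. So a cycle of $\tG-V(e)$ lies in $V_1$ or in $V_2$, and it is disjoint from $\tP_2\cup e$ or from $\tP_1\cup e$. By Lemma~\ref{lem:U}, $\Phi(\xi')=0$. Likewise, an edge $g\neq f$ disjoint from $e$ misses $\tP_1$ or $\tP_2$. As in (A), we get $\Psi_g(\xi')=0$ for all $g\neq e,f$.

The graph $\tG'-V(f)$ has two components, with vertex sets $V_1\setminus\{a_2\}$ and $V_2\setminus\{b_2\}$. Consider the hypersimplex whose vertices are the characteristic vectors of the sets of $|V_1|$ tokens. A generator of $Z_f(\tG')$ is determined by the sets of tokens in $V_1$ before and after the move. In this way the generators correspond to the oriented edges of the hypersimplex. The relations \eqref{eq:hex} for the two components are the boundaries of its two kinds of triangles, and these are all its $2$-faces. The $2$-skeleton of a polytope has no first homology, so the boundary map $Z_f(\tG')\to A$ is injective. It sends $\Psi_f(\xi')$ to $\Theta(\xi)$, for the cut $(V_1,V_2)$ and the pair $e,f$. Thus $\Psi_f(\xi')=0$.

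Finally, let ${\tt Q}$ be the $4$-cycle of a square cut of $\tG'$. Since $f$ is separating in $\tG'$, it is not in ${\tt Q}$, by Lemma~\ref{lem:cut}. If ${\tt Q}$ met both $V_1$ and $V_2$, it would contain $a_1b_2$ and $a_2b_1$, and then also $a_1a_2$, which is not an edge. So ${\tt Q}$ lies in $V_1$ or in $V_2$, and one of $\tP_1,\tP_2$ has no edge in ${\tt Q}$. Hence $a_1$ and $b_1$ are on the same side of the cut. It is therefore a square cut of $\tG$, and $\Theta(\xi')=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:detect}, the group $H(\tG)$ embeds in the direct sum of the targets of $\Phi$, of the $\Psi_g$, and of the $\Theta$. These are torsion-free, by Theorem~\ref{thm:KP}, by Lemma~\ref{lem:Z}, and by definition, respectively.
\end{proof}

\section{Comparison with multipath cohomology}\label{sec:stars}

In this section we prove Theorem~\ref{thm:star}. We first express the homology of a star as a multipath cohomology, and then find $2$-torsion in the latter.

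\subsection{Stars and bipartite digraphs}
Let ${\tt B}_m$ be the digraph with $m$ sources, $m+1$ sinks, and an arrow from each source to each sink. Its multipaths, in the sense of~\cite{CCD}, are the sets of disjoint arrows. They are the simplices of the $m\times(m+1)$ \emph{chessboard complex} $\Delta_m$. With constant coefficients, the multipath cochain complex has a generator in degree $j$ for each multipath with $j$ arrows, and its differential adds an arrow in all possible ways. Thus $\rH^j_\mu({\tt B}_m;\bZ)=\widetilde\rH^{j-1}(\Delta_m)$.

\begin{prop}\label{prop:star}
For all $i$, we have $\rH_{i,0}(\tK_{1,m};\bZ)\cong\rH^{m-i}_\mu({\tt B}_m;\bZ)$. In particular, $H(\tK_{1,m})$ and $\widetilde\rH_{m-3}(\Delta_m)$ have isomorphic torsion subgroups.
\end{prop}

\begin{proof}
Index the edges and the leaves of the star by the sources of ${\tt B}_m$, and the tokens by the sinks. An $\fS_F$-orbit of labellings is the same as an injection from the leaves outside $F$ to the tokens. This is a multipath with $m-|F|$ arrows. The inclusion $\cM(F)\to\cM(F\setminus e)$ sends it to the sum of its extensions by an arrow with source $e$.

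The simplicial sign of such an extension counts the sources before $e$ which are not in $F$. So it differs from our sign by a factor which depends only on $e$. Multiplying each generator by the factors of the elements of $F$ identifies the two complexes. The last assertion follows from the universal coefficient theorem.
\end{proof}

We recall the known results about $\Delta_m$ that we need.

\begin{thm}\label{thm:chess}
The following hold.
\begin{enumerate}
\item {\rm\cite{BLVZ}} $\widetilde\rH_d(\Delta_m)=0$ for $d<(2m-3)/3$.
\item {\rm\cite{FH}} For $d<m$, the group $\widetilde\rH_d(\Delta_m)$ is infinite if, and only if, $(m-d-1)(m-d)\leq d+1$.
\item {\rm\cite{SW}} $\widetilde\rH_3(\Delta_6)\cong\bZ/3\bZ$.
\end{enumerate}
\end{thm}

\subsection{Torsion}
The torsion comes from the failure of Bott's theorem in characteristic $2$.

\begin{prop}\label{prop:eight}
Let $\Bbbk$ be an algebraically closed field of characteristic $2$. Then $\widetilde\rH_4(\Delta_7;\Bbbk)$ has dimension at least $8$.
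\end{prop}

\begin{proof}
Let $L=\Bbbk^8$. On the projective space of one-dimensional quotients of $L$, let $\cR$ be the kernel of $L\otimes\mathcal O\to\mathcal O(1)$. For a homogeneous bundle on a partial flag variety of $L$, let $h^i$ denote the dimension of the subspace of weight $(1,\dots,1)$ in its $i$-th cohomology.

The bundle $\cR^{\otimes7}(1)$ is resolved by the seventh tensor power of $L\otimes\mathcal O\to\mathcal O(1)$, twisted by $\mathcal O(1)$. The terms have no higher cohomology, and their global sections in degree $i$ are
\[
\bigoplus_{F\subseteq[7],\ |F|=i}L^{\otimes([7]\setminus F)}\otimes\Sym^{i+1}L .
\]
In weight $(1,\dots,1)$, a basis is given by the injections $[7]\setminus F\to[8]$, that is, by the multipaths of ${\tt B}_7$. The differential deletes an arrow. Hence $\dim\widetilde\rH_4(\Delta_7;\Bbbk)=h^2(\cR^{\otimes7}(1))$.

On the full flag variety, let $\cL_1=\mathcal O(1),\cL_2,\dots,\cL_8$ be the successive quotients, and put $\cL(\alpha)=\bigotimes_i\cL_i^{\alpha_i}$. We use three standard facts; see \cite[II.4 and II.5]{Jan}.
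\begin{itemize}
\item If $\alpha$ is a partition, then $\cL(\alpha)$ has no higher cohomology, and its sections form the Schur module $S_\alpha L$ (Kempf). The same holds for flag bundles. For $|\alpha|=8$, the number $h^0$ is the number $f^\alpha$ of standard tableaux.
\item If $\alpha_{i+1}=\alpha_i+1$ for some $i$, then $\cL(\alpha)$ has no cohomology.
\item The kernel of $\cR^{\otimes7}\to\Sym^7\cR$ has a filtration with quotients $S_\mu\cR$, for partitions $\mu\neq(7)$ of $7$.
\end{itemize}
The bundle $S_\mu\cR(1)$ has the cohomology of $\cL(1,\mu_1,\mu_2,\dots)$. So it is enough to prove that
\begin{equation}\label{eq:goal}
h^3(\cL(1,\mu))=0\ \text{ for }\mu\neq(7),\qquad h^2(\cL(1,7))\geq8 .
\end{equation}

If $\mu_1\leq2$, there is no higher cohomology. Let $\mu_1=d+3$, with $d\geq0$. Let $\cQ$ be the tautological quotient of rank $2$, and put $\delta=\det\cQ$ and $\cN=\cL(2,2,\mu_2,\mu_3,\dots)$. Push forward along the $\mathbb P^1$-bundle which forgets $\cL_1$. By duality on the fibres,
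\[
h^{i+1}(\cL(1,\mu))=h^i(D^d\cQ\otimes\cN),
\]
where $D^d$ is the divided power.

For $j,l\geq0$, the bundle $\Sym^j\cQ\otimes\delta^l\otimes\cN$ has the cohomology of $\cL(j+l+2,l+2,\mu_2,\dots)$. As $\mu_2\leq3$, this vanishes in positive degrees. Call a polynomial representation of $\mathrm{GL}_2$ \emph{narrow} if its weights $(i,i')$ satisfy $|i-i'|\leq3$. Up to non-negative powers of $\delta$, the simple narrow representations are $\Sym^0$, $\Sym^1$, $\Sym^3$, and the kernel of a surjection $\Sym^2\to\delta$. Therefore, if $\mathcal E$ is the bundle associated with $\cQ$ and a narrow representation, then $\mathcal E\otimes\cN$ has no cohomology in degrees at least $2$. Since $D^d$ is narrow for $d\leq3$, the first half of \eqref{eq:goal} follows.

For $\mu=(7)$, we have $d=4$ and $\cN=\delta^2$. The natural map $D^4\cQ\to\Sym^4\cQ$ is diagonal in the monomial bases, with entries $1,4,6,4,1$. Its image $\mathcal I$ is spanned by the fourth powers. Its kernel and its cokernel $\mathcal E$ both have the character of $\Sym^2\cQ\otimes\delta$, so they are narrow. The two long exact sequences give
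\[
h^1(D^4\cQ\otimes\cN)\geq h^1(\mathcal I\otimes\cN)\geq h^0(\mathcal E\otimes\cN)-h^0(\Sym^4\cQ\otimes\cN).
\]
The Euler characteristic $h^0-h^1$ of $\mathcal E\otimes\cN$ depends only on the character, so it equals $f^{(5,3)}=28$. The last term is $f^{(6,2)}=20$. This proves the second half of \eqref{eq:goal}.
\end{proof}

It remains to pass to larger stars.

\begin{lem}\label{lem:retract}
The group $H(\tK_{1,m})$ is a direct summand of $H(\tK_{1,m+1})$.
\end{lem}

\begin{proof}
Fix a leaf $w$ of $\tK_{1,m+1}$ and a token $*$, and identify $X(\tK_{1,m})$ with the sub-complex in which $*$ is at $w$. We construct a retraction. On labellings, it exchanges $*$ with the token at $w$.

Name the moves after the leaves. For $j\neq w$, a $j$-move is sent to a $j$-move. A $w$-move is sent to an $i$-move if $*$ is at a leaf $i\neq w$, and to a vertex otherwise. So a hexagon which does not involve $w$ is sent to a hexagon. A hexagon for $\{j,w\}$ is sent to a hexagon for $\{j,i\}$ if $*$ is at a third leaf $i$. If not, its boundary is sent into a single $j$-move. Hence the map extends over all $2$-cells.
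\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
For $m\leq6$, the group $\widetilde\rH_{m-3}(\Delta_m)$ has no $2$-torsion, by parts (1) and (3) of Theorem~\ref{thm:chess}. By parts (1) and (2), $\widetilde\rH_3(\Delta_7)=0$ and $\widetilde\rH_4(\Delta_7)$ is finite. So $\widetilde\rH_4(\Delta_7)\otimes\Bbbk\cong\widetilde\rH_4(\Delta_7;\Bbbk)$, and Proposition~\ref{prop:eight} shows that $\widetilde\rH_4(\Delta_7)$ contains $\bZ_2^8$. The statement now follows from Proposition~\ref{prop:star} and Lemma~\ref{lem:retract}.
\end{proof}

\section{Open questions}

We end with some problems left open by our results.

\begin{q}[Cut vertices]
By Theorem~\ref{thm:main}, a connected counterexample to Conjecture~\ref{conj} has a cut vertex. Which cut vertices create $2$-torsion? Does the conjecture hold for graphs of maximum degree $3$?
\end{q}

\begin{q}[Other primes]
Stars give elements of orders $2$ and $3$ in bidegree $(1,0)$. Does any other prime occur in this bidegree, for some graph?
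\end{q}

\begin{q}[Higher degrees]
The complex $C_*(P(\tG))$ is a sub-complex of the chromatic symmetric complex, and the two have the same homology in degrees at most $1$. How do they compare in higher degrees? Is the homology of either torsion-free for all $3$-connected planar graphs?
\end{q}

\appendix

\section{Proof of Lemma~\ref{lem:attached}}\label{app}

\begin{proof}
By a component we mean a component of $\tG-V(\tC)$. Its \emph{feet} are its neighbours on $\tC$.

In case (b), all chords and components lie on the same side of $\tC$ in the plane. The ends of a chord would separate the two arcs of $\tC$ between them, so $\tC$ is induced. Moreover:
\begin{enumerate}[label=$(\ast)$]
\item two distinct components have neither three common feet, nor two pairs of feet which interlace on $\tC$.
\end{enumerate}
In case (a), the cycle is induced by assumption and $(\ast)$ is vacuous. In both cases $\tG$ has no separating edge. Hence the feet of a component are not contained in an edge of $\tC$.

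If $\tC$ is a triangle, then each component has three feet, and there is at most one by $(\ast)$. Assume now that $\tC$ has length at least $4$. Then each component has two non-adjacent feet. Suppose that Definition~\ref{def:well}(2) fails for $\tD,\tD'$, and let $a,b$ be non-adjacent feet of $\tD$.

\smallskip
\noindent\textbf{(A)} \emph{The components are distinct.} Every foot of $\tD'$ must be adjacent to both $a$ and $b$. As $\tD'$ has at least two feet, $\tC$ is a $4$-cycle and the feet interlace. This contradicts $(\ast)$.

\smallskip
\noindent\textbf{(B)} \emph{We have $\tD=\tD'$, with at least two vertices.} All edges from $a$ or $b$ to $\tD$ must end at the same vertex $c$. Since $c$ is not a cut vertex, some $v\in\tC$ has a neighbour $d\neq c$ in $\tD$. Any such $v$ must be adjacent to both $a$ and $b$.

Suppose that there are two such vertices $v,v'$. Then $\tC$ is the $4$-cycle $avbv'$. As $v,v'$ are non-adjacent, the edges between $\tC$ and $\tD$ are exactly $ac$, $bc$, $vd$ and $v'd$. Together with $\tC$ and a path from $c$ to $d$ in $\tD$, they form a subdivision of $\tK_{3,3}$. This excludes case (b). In case (a), the set $\{c,d\}$ does not separate $\tG$. So $\tD$ is the edge $cd$ and $\tG\cong\tK_{3,3}$, a contradiction.

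Hence $v$ is unique, and $\{v,c\}$ separates $d$ from $a$. This excludes case (a). In case (b), every foot of $\tD$ other than $v$ is joined to $c$, and so must be adjacent to $v$. Thus the feet of $\tD$ are $a,v,b$. If another component had $v$ as a foot, then by $(\ast)$ its feet would lie in $\{a,v,b\}$. They would include the non-adjacent pair $a,b$, again contradicting $(\ast)$. Therefore the edges leaving $V(\tD)\cup\{v\}$ are exactly $va$, $vb$, $ca$ and $cb$. This set and its complement both have at least three vertices, so they form a square cut. This is a contradiction, and the proof is complete.
\end{proof}

\end{document}
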